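\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[The GUE Conjecture as a Cancellation Property]{The GUE Conjecture as a \\ Cancellation Property of Zeta Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

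\begin{abstract}
The GUE Conjecture predicts in particular that the $n$-level correlations of zeta zeros tend to zero when one of the test functions has Fourier support outside $[-1,1]$. We show, under the Riemann Hypothesis, that this vanishing statement implies the whole conjecture. We also show that the conjecture holds if the zeros look the same from a typical zero as from a point sampled with weight $|\zeta|^2$. Either condition gives Selberg's Central Limit Theorem weighted by linear statistics of zeros, with no restriction on the support. The main tool is an unconditional inequality: the correlation functions of a band-limited point process with repulsion never exceed the sine-kernel determinants.
\end{abstract}

\maketitle

\section{Introduction}

The typical size and argument of the Riemann zeta function on the critical line are described by Selberg's Central Limit Theorem \cite{Selberg,Tsang,Joyner}. For $\tau$ uniformly distributed on $[T,2T]$, it gives
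\begin{equation}\label{SelbergCLT}
\frac{\log\zeta(\frac12+i\tau)}{\sqrt{\log\log T}}\overset{T\to\infty}{\longrightarrow}\mathcal N_{\mathbb C}(0,1),
\end{equation}
both in distribution and in the sense of moments. The complex Gaussian on the right is produced by the primes below a small power of $T$.

The zeros near $\tau$ are expected to obey a very different law. Assume the Riemann Hypothesis, write the nontrivial zeros as $\frac12+i\gamma$, and put $L:=\frac{\log T}{2\pi}$. For a Schwartz function $f$ on $\R^n$, the $n$-level correlation is
\[
R_n(f;T):=\frac1T\int_T^{2T}\sums_{\gamma_1,\dots,\gamma_n} f\big(L(\gamma_1-t),\dots,L(\gamma_n-t)\big)\,dt.
\]
Here the zeros are listed with multiplicity, and the star restricts the sum to distinct entries of the list. With $\sinc x:=\frac{\sin\pi x}{\pi x}$, the GUE Conjecture asserts that for all $n$ and $f$,
\begin{equation}\label{GUE}
\lim_{T\to\infty}R_n(f;T)=\int_{\R^n}f(x)D_n(x)\,dx,\qquad D_n(x):=\det_{n\times n}\big[\sinc(x_i-x_j)\big].
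\end{equation}
Montgomery \cite{Montgomery} for $n=2$, Hejhal \cite{Hejhal} for $n=3$, and Rudnick and Sarnak \cite{RS} in general proved \eqref{GUE} when $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ is supported in
\begin{equation}\label{RSrange}
|\xi_1|+\dots+|\xi_n|<2;
\end{equation}
see \cite[Section 2]{LR} for this formulation.

The same range governs the linear statistics
\[
N_\phi(t):=\sum_\gamma\phi\big(L(\gamma-t)\big).
\]
Hughes and Rudnick \cite{HR} showed that the $k$-th centered moment of $N_\phi$ is Gaussian if $\hat\phi$ is supported in $(-\frac2k,\frac2k)$. Fazzari, Gerspach and Minelli \cite{FGM} then proved that, for even $k$, the limit \eqref{SelbergCLT} survives the weight $|N_\phi-\hat\phi(0)|^k$ if the support lies in $(-\frac2{k+2},\frac2{k+2})$. Under the Riemann Hypothesis they reach $(-\frac2k,\frac2k)$ for the imaginary part. Their work suggests that $\log\zeta$ is asymptotically independent of the whole local configuration of zeros. Correlations twisted by the primes were recently computed in \cite{FG}, again within \eqref{RSrange}.

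There is a second range in which \eqref{GUE} is simple to state. In each term of the determinant, a given variable occurs in at most two nonconstant factors, so $\hat D_n$ is supported in the cube $[-1,1]^n$. Outside this cube the conjecture has no main term, and only says that an oscillating sum cancels. Because of the average over $t$, only frequencies with $\xi_1+\dots+\xi_n=0$ matter, and for $n\le3$ the two ranges cover this hyperplane up to their common boundary.

From $n=4$ on they do not, as the point $(\frac34,\frac34,-\frac34,-\frac34)$ shows. In fact, the proportion of the section of the cube that satisfies \eqref{RSrange} decays faster than exponentially in $n$. On the remaining part, the explicit formula leads to off-diagonal sums over products of several primes. These have been evaluated heuristically from the Hardy--Littlewood conjectures by Bogomolny and Keating \cite{BK}, and \eqref{GUE} has been derived from the Ratios Conjecture by Conrey and Snaith \cite{CS}.

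In this paper, we show that cancellation outside the cube forces all the determinants inside it. Let $\cB$ denote the space of functions $f$ on $\R$ with $\hat f$ smooth and compactly supported, and set
\[
\cH_B:=\{\psi\in\cB:\ \operatorname{supp}\hat\psi\cap[-B,B]=\emptyset\}\qquad(B>0).
\]

\begin{thm}\label{mainthm}
Assume the Riemann Hypothesis. The GUE Conjecture holds if and only if
\begin{equation}\label{Cancel}
\lim_{T\to\infty}R_n(\psi\otimes f_2\otimes\dots\otimes f_n;T)=0
\end{equation}
for all $n\ge1$, $\psi\in\cH_1$ and $f_2,\dots,f_n\in\cB$.
\end{thm}

Since $\cB$ is closed under products, polarization and inclusion-exclusion show that \eqref{Cancel} is equivalent to
\[
\frac1T\int_T^{2T}\sum_\gamma\psi\big(L(\gamma-t)\big)\Big(N_\phi(t)-\phi\big(L(\gamma-t)\big)\Big)^k\,dt\longrightarrow0
\]
for all $\psi\in\cH_1$, $\phi\in\cB$ and $k\ge0$. Note also that $\psi(L(\gamma-t))=\int\hat\psi(\xi)T^{i\xi(\gamma-t)}d\xi$. The condition therefore says that, for $x>T^{1+\varepsilon}$, the phase $x^{i\gamma}$ is on average uncorrelated with the linear statistics of the other zeros. It makes no reference to random matrices.

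We do not prove \eqref{Cancel}, whose case $n=2$ is essentially the open part of Montgomery's pair correlation conjecture. What the theorem shows is that no main term remains to be evaluated at any level. Apart from the density of the zeros and a tail bound, the proof uses only Montgomery's theorem; the results for $n\ge3$ in the range \eqref{RSrange} are not needed.

Our second criterion relates the zeros to the values of zeta. By a \emph{configuration} we mean a locally finite sum of unit point masses on $\R$, and we give the space of configurations the vague topology. The configuration of zeros seen from $t$ is
\[
X_t:=\sum_\gamma\delta_{L(\gamma-t)}.
\]
Thus $X_\gamma-\delta_0$ records the other zeros as seen from the zero $\gamma$.

\begin{thm}\label{mainthm2}
Assume the Riemann Hypothesis. Let $A(t)=\zeta(\frac12+it)$, or let $A(t)=\sum_{n\le T}a_nn^{-it}$ be any Dirichlet polynomial, depending on $T$, with
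\begin{equation}\label{Anorm}
\int_T^{2T}|A(t)|^2dt\gg T\sum_{n\le T}|a_n|^2>0.
\end{equation}
Suppose that, for every bounded continuous function $G$ of configurations,
\begin{equation}\label{PalmTilt}
\frac1{TL}\sum_{T<\gamma\le2T}G(X_\gamma-\delta_0)=\frac{\int_T^{2T}G(X_t)|A(t)|^2dt}{\int_T^{2T}|A(t)|^2dt}+o(1).
\end{equation}
Then the GUE Conjecture holds.
\end{thm}

Neither side of \eqref{PalmTilt} is assumed to converge. For $A=\zeta$ the hypothesis is expected to be true, since its matrix analogue is an identity: fixing an eigenvalue of a Haar unitary matrix at $1$ weights the others by the squared modulus of their characteristic polynomial at $1$; see \cite{Bufetov} for an infinite-volume counterpart. The one-level density with weight $|\zeta|^2$ was studied by Fazzari \cite{Fazzari} and evaluated by Bettin and Fazzari \cite{BF}. It equals $1-\sinc^2x$, the conjectured pair correlation function. By Theorem~\ref{mainthm2}, such an agreement can hold at all levels only if the zeros are GUE distributed.

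Either criterion removes the support conditions from the weighted Central Limit Theorem. We write $S$ for the \emph{sine process}, the random configuration whose correlation functions are the $D_n$; see \cite{Soshnikov}.

\begin{cor}\label{cor1}
Assume the Riemann Hypothesis, together with \eqref{Cancel} or the hypothesis of Theorem~\ref{mainthm2}. Then we have the convergence in distribution
\[
\bigg(\frac{\log\zeta(\frac12+i\tau)}{\sqrt{\log\log T}},\,X_\tau\bigg)\overset{T\to\infty}{\longrightarrow}\big(\mathcal N_{\mathbb C}(0,1),\,S\big),
\]
with independent components. For every real Schwartz function $\phi\neq0$ and every $k>0$, the convergence in distribution \eqref{SelbergCLT} remains true when $\tau$ has density proportional to $|N_\phi(t)-\hat\phi(0)|^k$ on $[T,2T]$.
\end{cor}

These results come from an unconditional statement about point processes, that is, random configurations $X$. The correlation measures $M_n$ of $X$ are defined by
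\[
\int f\,dM_n=\E\sums_{x_1,\dots,x_n\in X}f(x_1,\dots,x_n).
\]
We say that $X$ has \emph{light tails} if $\sup_a\E\exp(\lambda X([a,a+1]))<\infty$ for every $\lambda>0$. Such a process is called \emph{$B$-band-limited} if $\hat M_n$ is supported in $[-B,B]^n$ for every $n$. In that case $M_n$ has a smooth density $\rho_n$, the $n$-th correlation function.

\begin{thm}\label{Pauli}
Let $X$ be a $B$-band-limited point process with light tails, and suppose that $\rho_2(x,x)=0$ for all $x\in\R$. Then, for every $n$,
\begin{equation}\label{PauliIneq}
\rho_n(x_1,\dots,x_n)\le\det_{n\times n}\bigg[\frac{\sin\pi B(x_i-x_j)}{\pi(x_i-x_j)}\bigg].
\end{equation}
If moreover $B=1$ and $\rho_1\equiv1$, then $X$ is the sine process.
\end{thm}

No translation invariance is required here. The bound \eqref{PauliIneq} resembles the Pauli principle for fermionic density matrices \cite{Coleman}, but $X$ is not assumed to come from a wave function. Earlier characterizations of the sine process use the log-gas, through its free energy \cite{EHL}, its conditional measures \cite{KM,Assiotis}, or its loop equations \cite{BH}. Theorem~\ref{Pauli} involves no interaction potential.

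The proof borrows three ideas. The first is the use of reproducing kernels to solve extremal problems for nonnegative band-limited functions, as in \cite{CCLM}. The second is the observation of Lagarias and Rodgers \cite{LR} that the band-limitedness of $D_n$ allows integrals to be replaced by sums over a lattice. The third is the construction of linear statistics with small variance by Ghosh and Peres \cite{GP} and Ghosh \cite{Ghosh}.

The rest of the paper has three sections. Section~\ref{SectionLimits} passes from the zeros to a limiting point process and collects the consequences of band-limitedness. Section~\ref{SectionPauli} proves Theorem~\ref{Pauli}. In Section~\ref{SectionRepulsion} we show that a band-limited limit of the zeros must have repulsion, and we deduce the remaining results.

\section{Limit processes and their Fourier supports}\label{SectionLimits}

Sums and products over a configuration are taken with multiplicity, and $\theta_aY$ denotes the configuration $Y$ with every point moved by $a$. If $X$ has light tails and $h(x)\ll(1+x^2)^{-1}$, then
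\begin{equation}\label{ExpMom}
\sup_{a\in\R}\E\exp\Big(\lambda\sum_{x\in X}|h(x-a)|\Big)<\infty\qquad(\lambda>0).
\end{equation}
Indeed, the sum is at most $\sum_jc_jX([a+j,a+j+1])$ with $\sum_jc_j<\infty$, and Jensen's inequality applies. This bound justifies the interchanges of sums and expectations below. It also shows that $M_n$ gives bounded mass to unit cubes, and is therefore tempered.

We first express band-limitedness in terms of the removal of a single point.

\begin{lem}\label{LemEquiv}
For a point process $X$ with light tails, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $B$-band-limited.
\item[(ii)] $\int\psi\otimes f_2\otimes\dots\otimes f_n\,dM_n=0$ for all $n\ge1$, $\psi\in\cH_B$ and $f_j\in\cB$.
\item[(iii)] For all $\psi\in\cH_B$ and all bounded continuous $G$,
\begin{equation}\label{Campbell}
\E\sum_{x\in X}\psi(x)G(X-\delta_x)=0.
\end{equation}
\end{enumerate}
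In this case, \eqref{Campbell} holds for every measurable $G$ for which its left-hand side converges absolutely.
\end{lem}

\begin{proof}
Tensor products span a dense set of test functions, so (ii) says that $\hat M_n$ vanishes where $|\xi_1|>B$. As $M_n$ is symmetric, this is equivalent to (i).

The left-hand side of \eqref{Campbell} equals $\int G\,dm_\psi$ for a finite complex measure $m_\psi$ on configurations, and (iii) means that $m_\psi=0$. If this holds, the last assertion follows by truncating $G$. Taking $G(Y)=\sum^*f_2(y_2)\cdots f_n(y_n)$, with the $y_j$ running over $Y$, we obtain (ii).

Conversely, (ii) extends by density to all Schwartz functions $f_j$. For $g\in C_c^\infty(\R)$ with $0\le g<1$, expanding the product gives
\begin{equation}\label{Laplace}
\int\prod_{y\in Y}(1-g(y))\,dm_\psi(Y)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\psi\otimes g^{\otimes n}\,dM_{n+1}=0.
\end{equation}
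A finite measure on configurations is determined by its Laplace functional, so $m_\psi=0$.
\end{proof}

Next, we keep each point $x$ independently with probability $\chi(x)$, and express the correlation functions through the finitely many points that remain. We set $\rho_0:=1$.

\begin{lem}\label{LemThin}
Let $X$ be a $B$-band-limited point process with light tails. Then each $M_n$ has a bounded smooth density $\rho_n$. Moreover, let $\chi:\R\to[0,1]$ be continuous with $\chi(x)\ll(1+x^2)^{-1}$. There exist symmetric continuous functions $q_n$ on $\R^n$, with $0\le q_n\le\rho_n$, such that for every $m\ge0$ and every $y\in\R^m$,
\begin{equation}\label{Janossy}
\rho_m(y)=\sum_{n\ge0}\frac1{n!}\int_{\R^n}q_{m+n}(y,u)\chi(u_1)\cdots\chi(u_n)\,du.
\end{equation}
As a function of any one variable, with the others fixed, $q_n$ has Fourier support in $[-B,B]$.
\end{lem}

\begin{proof}
Choose $\kappa\in\cB$ with $\hat\kappa=1$ near $[-B,B]$. Then $M_n=M_n*\kappa^{\otimes n}$, which is a smooth function. By H\"older's inequality and \eqref{ExpMom}, for every $\lambda>0$ we have
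\begin{equation}\label{RhoBound}
\rho_n(x)\le\sup_a\E\Big(\sum_{u\in X}|\kappa(a-u)|\Big)^n\ll_\lambda n!\,\lambda^{-n},
\end{equation}
uniformly in $n$ and $x$.

Define a symmetric measure $Q_n\le M_n$ by
\[
\int f\,dQ_n:=\E\sums_{x_1,\dots,x_n\in X}f(x_1,\dots,x_n)\prod_{v\in X-\delta_{x_1}-\dots-\delta_{x_n}}(1-\chi(v)).
\]
If $f=\psi\otimes g$, with $\psi\in\cH_B$ and $g$ a Schwartz function on $\R^{n-1}$, this expression has the form \eqref{Campbell} and so vanishes. Hence $\hat Q_n$ is supported in $[-B,B]^n$, and $Q_n$ has a continuous density $q_n\le\rho_n$. Letting $g$ approximate a point mass at $u'\in\R^{n-1}$, we find $\int\psi(u)q_n(u,u')\,du=0$. This is the last assertion.

For any configuration $Y$ with $\sum_{v\in Y}\chi(v)<\infty$, the Borel--Cantelli lemma shows that the thinning described above leaves finitely many points almost surely. In other words,
\[
1=\sum_{n\ge0}\frac1{n!}\sums_{u_1,\dots,u_n\in Y}\chi(u_1)\cdots\chi(u_n)\prod_{v\in Y-\delta_{u_1}-\dots-\delta_{u_n}}(1-\chi(v)).
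\]
Inserting this identity, with $Y=X-\delta_{y_1}-\dots-\delta_{y_m}$, into the definition of $M_m$ gives \eqref{Janossy} for almost every $y$. The terms of the series are continuous in $y$, and the series converges uniformly by \eqref{RhoBound} with $\lambda>\int\chi$. Thus \eqref{Janossy} holds everywhere.
\end{proof}

We now turn to the zeros. Under the Riemann Hypothesis, Rodgers \cite[Theorem 1.1]{Rodgers} proved that there is an absolute constant $C>0$ such that
\begin{equation}\label{Tail}
\Prob\bigg(\sum_{x\in X_\tau}\frac1{1+x^2}\ge V\bigg)\ll e^{-CV\log V}\qquad(V\ge2,\ T\ge2).
\end{equation}

\begin{lem}\label{LemLimit}
Assume the Riemann Hypothesis. Every sequence $T\to\infty$ has a subsequence along which $X_\tau$ converges in distribution. Any such limit $X$ is translation invariant, has light tails, and has $M_1$ equal to Lebesgue measure. Along the subsequence,
\begin{gather*}
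R_n(f;T)\longrightarrow\int f\,dM_n,\\
\E\sum_{x\in X_\tau}\psi(x)G(X_\tau-\delta_x)\longrightarrow\E\sum_{x\in X}\psi(x)G(X-\delta_x)
\end{gather*}
for all Schwartz functions $f,\psi$ and all bounded continuous $G$.
\end{lem}

\begin{proof}
Write $w(Y):=\sum_{y\in Y}(1+y^2)^{-1}$. By \eqref{Tail}, $\E e^{\lambda w(X_\tau)}$ is bounded in $T$ for each $\lambda$, so the laws of $X_\tau$ are tight. We have $X_{t-a/L}=\theta_aX_t$, and the laws of $\tau$ and $\tau-a/L$ differ by $o(1)$ in total variation. Hence $X$ is translation invariant. Since $w$ is lower semicontinuous, $\E e^{\lambda w(X)}<\infty$, and so $X$ has light tails.

If $f$ and $\psi$ have compact support, the two expressions in the statement are expectations of continuous functions of the configuration, bounded by $O(w^n)$ and $O(w)$ respectively. They converge by uniform integrability. For Schwartz functions, a smooth cutoff at distance $R$ from the origin introduces errors $O(w^n/R)$ and $O(w/R)$, and we let $R\to\infty$. Finally, $R_1(f;T)\to\int f$ by the Riemann--von Mangoldt formula.
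\end{proof}

\section{An exclusion principle and Proof of Theorem \ref{Pauli}}\label{SectionPauli}

Let $D_n^B$ be the determinant in \eqref{PauliIneq}, with $D_0^B:=1$. It is the Gram determinant of the reproducing kernels
\[
k_{x_i}(u):=\frac{\sin\pi B(u-x_i)}{\pi(u-x_i)}
\]
of the space of $L^2$ functions with Fourier support in $[-\frac B2,\frac B2]$, and it is positive at distinct points. For $y=(y_1,\dots,y_m)$ and $x$ with $y_1,\dots,y_m,x$ distinct, set
\[
K_B(x;y):=\frac{D^B_{m+1}(y,x)}{D^B_m(y)}.
\]
This is the squared distance from $k_x$ to the span of $k_{y_1},\dots,k_{y_m}$. For $m=0$ it equals $B$. We begin with a classical estimate in one variable.

\begin{lem}\label{LemOne}
Let $p\ge0$ be continuous and integrable, with $\hat p$ supported in $[-B,B]$ and $p(y_1)=\dots=p(y_m)=0$. Then
\[
p(x)\le K_B(x;y)\int_\R p(u)\,du.
\]
\end{lem}

\begin{proof}
By Akhiezer's form of the Fej\'er--Riesz theorem \cite[Section 7.5]{Boas}, we have $p=|F|^2$ for some $F\in L^2(\R)$ with Fourier support in $[-\frac B2,\frac B2]$. The function $F$ is orthogonal to every $k_{y_i}$, and $F(x)=\langle F,k_x\rangle$. The claim follows from the Cauchy--Schwarz inequality.
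\end{proof}

No such factorization exists in several variables. We avoid the need for one by viewing Lemma~\ref{LemOne} as the positivity of a linear functional, which can be applied in one variable after another. The outcome is the following estimate. Its case $m=0$ requires no repulsion, and will be used again in Section~\ref{SectionRepulsion}.

\begin{prop}\label{PropKey}
Let $X$ be a $B$-band-limited point process with light tails, and let $y_1,\dots,y_m,x$ be distinct real numbers. Suppose that either $m=0$, or every $\rho_n$ vanishes whenever two of its arguments coincide. Then, with $K=K_B(x;y)$,
\begin{equation}\label{KeyIneq}
\frac{\rho_{m+1}(y,x)}{K}\le\rho_m(y)+\frac{\rho_{m+2}(y,x,x)}{2K^2}.
\end{equation}
\end{prop}

\begin{proof}
By continuity, it suffices to prove \eqref{KeyIneq} with $K=K_{B+\varepsilon}(x;y)$ for every $\varepsilon>0$. We apply Lemma~\ref{LemThin} with
\[
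\chi(u):=\sinc^2\big(\varepsilon(u-x)\big),
\]
which satisfies $\chi(x)=1$ and has Fourier support in $[-\varepsilon,\varepsilon]$. Let $\mathcal P$ be the cone of nonnegative, continuous, integrable functions that have Fourier support in $[-B-\varepsilon,B+\varepsilon]$ and vanish at $y_1,\dots,y_m$. Consider the linear functionals
\[
Ip:=\int_\R p(u)\,du,\qquad \Delta p:=\frac{p(x)}K,\qquad \Lambda:=I-\Delta.
\]
Clearly $\Delta$ is nonnegative on $\mathcal P$, and by Lemma~\ref{LemOne} so is $\Lambda$.

Let $\mathcal P_n$ be the cone of continuous functions $J$ on $\R^n$ that satisfy $J(u)\ll\prod_i\chi(u_i)$ and belong to $\mathcal P$ in each variable separately, and let $\mathcal P_0:=[0,\infty)$. Applying $\Delta$ or $\Lambda$ in the last variable maps $\mathcal P_n$ into $\mathcal P_{n-1}$. Indeed, the resulting function is nonnegative by the previous paragraph, it is continuous by dominated convergence, and it has the required Fourier supports by Fubini's theorem. The majorant and the zeros at the $y_i$ are plainly preserved. By induction,
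\begin{equation}\label{TensorPos}
\big(\Delta^{\otimes k}\otimes\Lambda^{\otimes(n-k)}\big)J\ge0\qquad(J\in\mathcal P_n,\ 0\le k\le n).
\end{equation}

We use this for the symmetric function
\[
J_n(u):=q_{m+n}(y,u)\chi(u_1)\cdots\chi(u_n).
\]
It vanishes when some $u_j$ equals some $y_i$, because $0\le q_{m+n}\le\rho_{m+n}$. By Lemma~\ref{LemThin}, it therefore lies in $\mathcal P_n$. Define $a_0,\dots,a_n$ by
\[
\sum_{k=0}^na_kz^k:=(\Lambda+z\Delta)^{\otimes n}J_n=\big(I+(z-1)\Delta\big)^{\otimes n}J_n.
\]
The first expression and \eqref{TensorPos} show that $a_k\ge0$. Differentiating the second at $z=1$, we get
\begin{gather*}
\sum_ka_k=I^{\otimes n}J_n,\qquad \sum_kka_k=n\big(\Delta\otimes I^{\otimes(n-1)}\big)J_n,\\
\sum_kk(k-1)a_k=n(n-1)\big(\Delta^{\otimes2}\otimes I^{\otimes(n-2)}\big)J_n.
\end{gather*}
Every integer $k$ satisfies $(k-1)(k-2)\ge0$, that is, $k\le1+\frac12k(k-1)$. Consequently,
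\[
n\big(\Delta\otimes I^{\otimes(n-1)}\big)J_n\le I^{\otimes n}J_n+\frac{n(n-1)}2\big(\Delta^{\otimes2}\otimes I^{\otimes(n-2)}\big)J_n.
\]
We divide by $n!$ and sum over $n\ge0$. Since $\chi(x)=1$, formula \eqref{Janossy} identifies the three resulting series with the three terms of \eqref{KeyIneq}.
\end{proof}

\begin{rem}
For $m=0$, Poisson summation writes $\Lambda p$ as $K^{-1}\sum_{j\ne0}p(x+j/K)$. One may then think of the proof as moving the thinned process onto the lattice $x+K^{-1}\Z$. Repulsion forbids two points on one site, so the density is at most $K$.
\end{rem}

\subsection*{Proof of Theorem \ref{Pauli}}
We first show that every $\rho_n$ vanishes on the diagonals. Fix $x$, and let $E_\eta$ be the event that $[x,x+\eta]$ contains at least two points. As $\rho_2$ is smooth, nonnegative and zero at $(x,x)$, we have
\[
\Prob(E_\eta)\le\int_{[x,x+\eta]^2}\rho_2\ll\eta^4.
\]
For any bounded interval $U\supseteq[x,x+1]$ and $0<\eta\le1$, H\"older's inequality gives
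\[
\int_{[x,x+\eta]^2\times U^{n-2}}\rho_n\le\E\big[\mathbf 1_{E_\eta}X(U)^n\big]\ll_{n,U}\Prob(E_\eta)^{3/4}\ll\eta^3.
\]
Dividing by $\eta^2$ and letting $\eta\to0$, we conclude that $\rho_n(x,x,\cdot)=0$.

Proposition~\ref{PropKey} now applies for every $m$, and its last term is zero. Thus, at distinct points,
\[
\frac{\rho_{m+1}(y,x)}{D^B_{m+1}(y,x)}\le\frac{\rho_m(y)}{D^B_m(y)}.
\]
Since $\rho_0=D_0^B=1$, this proves \eqref{PauliIneq}.

Suppose next that $B=1$ and $\rho_1\equiv1$. We prove by induction that $\rho_n=D_n$. Assume this for some $n\ge1$. For continuous, compactly supported functions $g\ge0$ on $\R^n$ and $h\ge0$ on $\R$, write
\[
\Sigma_g(Y):=\sums_{y_1,\dots,y_n\in Y}g(y_1,\dots,y_n),\qquad \Sigma_h(Y):=\sum_{x\in Y}h(x).
\]
The covariance of $\Sigma_g$ and $\Sigma_h$ involves only the correlation functions of orders $1$, $n$ and $n+1$. The first two agree for $X$ and $S$, so
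\begin{equation}\label{CovDiff}
\Cov_S(\Sigma_g,\Sigma_h)-\Cov_X(\Sigma_g,\Sigma_h)=\iint g(y)h(x)\,(D_{n+1}-\rho_{n+1})(y,x)\,dy\,dx.
\end{equation}
The integrand is nonnegative by \eqref{PauliIneq}. In particular, the case $n=1$ with $g=h$ yields
\begin{equation}\label{VarComp}
\Var_X(\Sigma_h)\le\Var_S(\Sigma_h)=\int_\R\min(|\xi|,1)|\hat h(\xi)|^2d\xi.
\end{equation}

Following \cite{GP,Ghosh}, fix a smooth, compactly supported $b\ge0$ with $b(0)=1$, and put
\[
b_j(x):=b(2^{-j}x),\qquad h_R:=\frac1R\sum_{j=1}^Rb_j.
\]
A change of variables gives $\int|\xi||\hat b_i(\xi)\hat b_j(\xi)|\,d\xi\ll2^{-|i-j|}$. Hence both variances in \eqref{VarComp} are $O(1/R)$ for $h=h_R$. By the Cauchy--Schwarz inequality, for fixed $g$ the left-hand side of \eqref{CovDiff} then tends to zero as $R\to\infty$. On the other hand $h_R\to1$ pointwise, so Fatou's lemma gives
\[
\iint g(y)\,(D_{n+1}-\rho_{n+1})(y,x)\,dy\,dx=0.
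\]
As $g$ is arbitrary, $\rho_{n+1}=D_{n+1}$, which completes the induction. Expanding the Laplace functionals as in \eqref{Laplace}, we see that $X$ and $S$ have the same law.
\qed

\section{Repulsion between the zeros}\label{SectionRepulsion}

To apply Theorem~\ref{Pauli} to the zeros, we need $\rho_2(x,x)=0$. Montgomery's theorem determines the pair correlation at frequencies $|\xi|<1$, and band-limitedness determines it for $|\xi|>1$. This leaves open the possibility of point masses at $\pm1$, which would destroy the repulsion. We exclude them with the case $m=0$ of Proposition~\ref{PropKey}.

\begin{prop}\label{PropRepulsion}
Let $X$ be a translation invariant, $1$-band-limited point process with light tails and $\rho_1\equiv1$. Suppose that $\int f\,dM_2=\int fD_2$ for every Schwartz function $f$ with $\hat f$ supported in $(-1,1)^2$. Then $X$ is the sine process.
\end{prop}

\begin{proof}
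We have $\rho_2(x,y)=r(x-y)$, where $r$ is bounded, real and even, with Fourier support in $[-1,1]$. By hypothesis, the Fourier transform of $r-1+\sinc^2$ vanishes on $(-1,1)$, so it is supported on $\{\pm1\}$. Since $r$ is bounded and even, it follows that
\begin{equation}\label{rShape}
r(u)=1-\sinc^2u+c\cos2\pi u
\end{equation}
for some real $c$. Then $\rho_2(x,x)=c$, and by Theorem~\ref{Pauli} it is enough to show that $c=0$.

By the ergodic theorem for the shift $\theta_1$, the limits
\[
d:=\lim_{R\to\infty}\frac{X([0,R))}R,\qquad Z:=\lim_{R\to\infty}\frac1R\sum_{x\in X\cap[0,R)}e^{2\pi ix},
\]
taken over integers $R$, exist almost surely and in $L^2$. We have $\E d=1$, and \eqref{rShape} gives
\begin{equation}\label{ZMom}
\E d^2=1,\qquad \E|Z|^2=\frac c2.
\end{equation}
Thus $d=1$ almost surely. Translating $X$ by $a$ multiplies $Z$ by $e^{2\pi ia}$, so the law of $Z$ is invariant under rotations.

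We regard $Z$ as a function of the configuration, equal to $0$ when the limit does not exist. It is unchanged by $\theta_1$ and by the removal of a point. Let $E$ be an event of positive probability that is determined by $Z$. Applying \eqref{Campbell} to $G\mathbf 1_E$, we see that $X$ conditioned on $E$ is again $1$-band-limited. It has light tails and is invariant under $\theta_1$. Denote its correlation functions by $\rho_n^E$.

The function $\rho_1^E$ is $1$-periodic with Fourier support in $[-1,1]$, so it is a trigonometric polynomial of degree at most one. Its coefficients are
\[
\int_0^1\rho_1^E(x)\,dx=\E[d\mid E]=1,\qquad\int_0^1e^{2\pi ix}\rho_1^E(x)\,dx=\E[Z\mid E].
\]
Therefore
\begin{equation}\label{CondDensity}
\rho_1^E(0)=1+2\,\E[\Re Z\mid E].
\end{equation}

We use \eqref{CondDensity} twice. First, $\rho_1^E(0)\ge0$, so the event $\{\Re Z<-\frac12\}$ has probability zero. By rotation invariance $|Z|\le\frac12$ almost surely, and \eqref{ZMom} gives
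\begin{equation}\label{cUpper}
c=2\,\E|Z|^2\le\E|Z|.
\end{equation}
Second, suppose that $c\ne0$. Then $\E|Z|>0$, and $E=\{\Re Z>0\}$ has positive probability. Proposition~\ref{PropKey} with $m=0$ and $B=1$ gives $\rho_2^E(0,0)\ge2(\rho_1^E(0)-1)$. Hence
\[
c=\rho_2(0,0)\ge\Prob(E)\rho_2^E(0,0)\ge4\,\E\max(\Re Z,0)=\frac4\pi\,\E|Z|.
\]
This contradicts \eqref{cUpper}, so $c=0$.
\end{proof}

\begin{rem}
For general point processes, cancellation on a bounded range of frequencies is not enough. For $0<a\le\frac12$, the randomly translated discrete sine process on $a\Z$ has the GUE correlations throughout \eqref{RSrange}; see \cite{LR}. By Poisson summation, its correlation measures have Fourier support in $([-1,1]+a^{-1}\Z)^n$. It therefore satisfies the analogue of \eqref{Cancel} whenever $\hat\psi$ is supported in $1<|\xi|<a^{-1}-1$, and $a$ can be arbitrarily small.
\end{rem}

\subsection*{Proof of Theorem \ref{mainthm} and Theorem \ref{mainthm2}}
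The GUE Conjecture implies \eqref{Cancel}, because $\hat D_n$ is supported in $[-1,1]^n$.

For the other implications, let $X$ be any limit as in Lemma~\ref{LemLimit}. It suffices to show that $X$ is $1$-band-limited. Indeed, Montgomery's theorem then supplies the remaining hypothesis of Proposition~\ref{PropRepulsion}, so $X$ is the sine process. As this holds for every convergent subsequence, \eqref{GUE} follows from Lemma~\ref{LemLimit}. If \eqref{Cancel} holds, then $X$ satisfies condition (ii) of Lemma~\ref{LemEquiv} with $B=1$. This proves Theorem~\ref{mainthm}.

We now assume \eqref{PalmTilt}. For $T\le t\le2T$ we have
\[
\zeta(\tfrac12+it)=\sum_{n\le T}n^{-1/2-it}+O(T^{-1/2}),
\]
and the mean square of $\zeta(\frac12+it)$ on $[T,2T]$ is asymptotic to $\log T$; see \cite[Theorems 4.11 and 7.3]{Titchmarsh}. This Dirichlet polynomial thus satisfies \eqref{Anorm}, and substituting it for $\zeta$ changes the right-hand side of \eqref{PalmTilt} by $o(1)$. So we may suppose that $A$ is a Dirichlet polynomial. Let
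\[
W(t):=\frac{|A(t)|^2}{\int_T^{2T}|A(u)|^2du}\qquad(t\in\R).
\]
By the Cauchy--Schwarz inequality and \eqref{Anorm}, we have $W(t)\ll1$ on $\R$.

Fix $\psi\in\cH_1$ and a bounded continuous $G$, and define the bounded continuous function
\[
H(Y):=\int_\R\psi(a)G(\theta_aY)\,da.
\]
If $a=L(\gamma-t)$, then $X_t-\delta_a=\theta_a(X_\gamma-\delta_0)$. Making this change of variables for each zero, we obtain
\begin{align*}
\E\sum_{x\in X_\tau}\psi(x)G(X_\tau-\delta_x)
&=\frac1{TL}\sum_\gamma\int_{L(\gamma-2T)}^{L(\gamma-T)}\psi(a)G\big(\theta_a(X_\gamma-\delta_0)\big)\,da\\
&=\frac1{TL}\sum_{T<\gamma\le2T}H(X_\gamma-\delta_0)+o(1).
\end{align*}
In the last step we used the rapid decay of $\psi$ and the fact that $[u,u+1]$ contains $O(\log(2+|u|))$ ordinates. By \eqref{PalmTilt} applied to $H$, this is, up to $o(1)$,
\[
\int_T^{2T}H(X_t)W(t)\,dt=\int_\R\psi(a)\int_{T-a/L}^{2T-a/L}G(X_t)W(t+a/L)\,dt\,da.
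\]
As $G$ and $W$ are bounded, replacing the inner range by $[T,2T]$ changes the double integral by $O(1/L)$. The integral over $a$ can then be taken first, and it vanishes: for every $t$,
\[
\int_\R\psi(a)|A(t+a/L)|^2da=\sum_{m,n\le T}a_m\overline{a_n}\Big(\frac nm\Big)^{it}\hat\psi\bigg(\frac{\log(m/n)}{\log T}\bigg)=0,
\]
since $|\log(m/n)|\le\log T$. By Lemma~\ref{LemLimit}, the limit $X$ satisfies condition (iii) of Lemma~\ref{LemEquiv} with $B=1$. This proves Theorem~\ref{mainthm2}.
\qed

\subsection*{Proof of Corollary \ref{cor1}}
We have just seen that $X_\tau$ converges in distribution to $S$. Put
\[
V(t):=\frac{\log\zeta(\frac12+it)}{\sqrt{\log\log T}},\qquad P(t):=\sum_{p\le T^{1/100}}\frac1{p^{1/2+it}}.
\]
The estimate of Selberg and Tsang \cite[Theorem 5.1]{Tsang} gives $\E|\log\zeta(\frac12+i\tau)-P(\tau)|^2\ll1$. For fixed $a$, the mean value theorem for Dirichlet polynomials gives
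\[
\E|P(\tau-a/L)-P(\tau)|^2\ll\frac{a^2}{L^2}\sum_{p\le T}\frac{(\log p)^2}p\ll a^2.
\]
It follows that $V(\tau-a/L)-V(\tau)\to0$ in probability.

Let $F$ be a bounded Lipschitz function on $\mathbb C$, and let $G$ be bounded and continuous. Replacing $\tau$ by $\tau-a/L$, we find
\[
\E\big[F(V(\tau))G(X_\tau)\big]=\E\big[F(V(\tau))G(\theta_aX_\tau)\big]+o(1).
\]
We average over $0\le a\le R$ and set $G_R(Y):=\frac1R\int_0^RG(\theta_aY)\,da$. This yields
\[
\limsup_{T\to\infty}\Big|\E\big[F(V(\tau))G(X_\tau)\big]-\E F(V(\tau))\,\E G(S)\Big|\le\|F\|_\infty\,\E\big|G_R(S)-\E G(S)\big|.
\]
The sine process is ergodic under translations \cite[Theorem 7]{Soshnikov}, so the right-hand side tends to zero as $R\to\infty$. Together with \eqref{SelbergCLT}, this proves the joint convergence.

By \eqref{Tail}, all moments of $N_\phi(\tau)$ are bounded, and $\phi$ may be truncated as in the proof of Lemma~\ref{LemLimit}. Hence
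\[
\E\big[F(V(\tau))\,|N_\phi(\tau)-\hat\phi(0)|^k\big]\longrightarrow\E F\big(\mathcal N_{\mathbb C}(0,1)\big)\cdot\E\Big|\sum_{x\in S}\phi(x)-\hat\phi(0)\Big|^k.
\]
The last factor is positive, since the variance $\int\min(|\xi|,1)|\hat\phi(\xi)|^2d\xi$ is positive. Dividing by the case $F=1$ gives the weighted Central Limit Theorem.
\qed

\begin{thebibliography}{99}

\bibitem{Assiotis} T. Assiotis, \emph{Uniqueness for DLR equations of $\mathsf{Sine}_\beta$}, arXiv:2609.06832.

\bibitem{BF} S. Bettin and A. Fazzari, \emph{A weighted one-level density of the non-trivial zeros of the Riemann zeta-function}, arXiv:2208.08421.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{BK} E. B. Bogomolny and J. P. Keating, \emph{Random matrix theory and the Riemann zeros I, II}, Nonlinearity \textbf{8} (1995), 1115--1131, and \textbf{9} (1996), 911--935.

\bibitem{BH} P. Bourgade and J. Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.

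\bibitem{Bufetov} A. I. Bufetov, \emph{Quasi-symmetries of determinantal point processes}, Ann. Probab. \textbf{46} (2018), 956--1003.

\bibitem{CCLM} E. Carneiro, V. Chandee, F. Littmann and M. B. Milinovich, \emph{Hilbert spaces and the pair correlation of zeros of the Riemann zeta-function}, J. Reine Angew. Math. \textbf{725} (2017), 143--182.

\bibitem{Coleman} A. J. Coleman, \emph{Structure of fermion density matrices}, Rev. Mod. Phys. \textbf{35} (1963), 668--686.

\bibitem{CS} J. B. Conrey and N. C. Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. \textbf{2} (2008), 477--536.

\bibitem{EHL} M. Erbar, M. Huesmann and T. Lebl\'e, \emph{The one-dimensional log-gas free energy has a unique minimizer}, Comm. Pure Appl. Math. \textbf{74} (2021), 615--675.

\bibitem{Fazzari} A. Fazzari, \emph{A weighted one-level density of families of $L$-functions}, arXiv:2109.07244.

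\bibitem{FG} A. Fazzari and M. Gerspach, \emph{Twisted correlations of zeta zeros}, arXiv:2612.29060.

\bibitem{FGM} A. Fazzari, M. Gerspach and P. Minelli, \emph{Selberg's Central Limit Theorem weighted by linear statistics of zeta zeros}, arXiv preprint, July 2025.

\bibitem{Ghosh} S. Ghosh, \emph{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields \textbf{163} (2015), 643--665.

\bibitem{GP} S. Ghosh and Y. Peres, \emph{Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues}, Duke Math. J. \textbf{166} (2017), 1789--1858.

\bibitem{Hejhal} D. A. Hejhal, \emph{On the triple correlation of zeros of the zeta function}, Int. Math. Res. Not. (1994), 293--302.

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{Linear statistics for zeros of Riemann's zeta function}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002), 667--670.

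\bibitem{Joyner} D. Joyner, \emph{Distribution Theorems of $L$-functions}, Longman, 1986.

\bibitem{KM} A. B. J. Kuijlaars and E. Mi\~na-D\'iaz, \emph{Universality for conditional measures of the sine point process}, J. Approx. Theory \textbf{243} (2019), 1--24.

\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the Alternative Hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280.

\bibitem{Montgomery} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{Rodgers} B. Rodgers, \emph{Tail bounds for counts of zeros and eigenvalues, and an application to ratios}, Comment. Math. Helv. \textbf{92} (2017), 311--347.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{Selberg} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

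\bibitem{Soshnikov} A. Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys \textbf{55} (2000), 923--975.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Tsang} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
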